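\documentclass[12pt,a4paper]{article}

\usepackage{fullpage,amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\newcommand{\RR}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\AAA}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\TT}{\mathcal T}
\newcommand{\MM}{\mathcal M}
\newcommand{\VV}{\mathcal S}
\newcommand{\GG}{\mathfrak G}
\newcommand{\Res}{\mathbf R}
\newcommand{\hmin}{\underline h}
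\newcommand{\hmax}{\overline h}

\begin{document}

\title{\bf Guaranteed error estimators for hierarchical splines\\ that are robust in degree and smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an equilibrated flux estimator for Galerkin discretizations of diffusion problems with hierarchical splines of degree $p\ge2$, in two and three dimensions. It is computed from local problems only and bounds the energy error with constant one. Up to data oscillation it is locally efficient, with a constant independent of the degree, the smoothness, the number of levels and the grading of the mesh. This removes the dependence on the smoothness and on the overlap of the patches that remained in the work of Gantner and Vohral\'ik, and in particular covers splines of maximal smoothness. Following Buffa and Garau, we use B-splines as weights in the local norms. The new ingredient is a Hardy--Poincar\'e inequality for these weights, whose constant is explicit and does not depend on the degree. It also gives a two-sided localization of the $H^{-1}$ norm of the residual in any dimension.
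\end{abstract}

\section{Introduction}

An a posteriori estimator is most useful when it gives an upper bound for the error that contains no unknown constant, and when its local contributions cannot be much larger than the error nearby. For high order methods, the second property should not deteriorate as the degree grows. In the finite element method both goals are met by equilibrated flux estimators~\cite{PS47,DM99}, as was shown in~\cite{BPS09,EV20}.

Isogeometric methods~\cite{HCB05} replace finite elements by smooth splines, and local refinement is commonly obtained with hierarchical splines~\cite{Kraft,VGJS11,GJS12}. Smoothness comes with large supports. On a tensor product mesh, $(p+1)^d$ B-splines of degree $p$ overlap on each cell, and on hierarchical meshes without grading the overlap is not bounded in terms of $p$ at all.

Concerning error estimation in this setting, the residual estimators of~\cite{BGi16,GHP17} are reliable and efficient on suitably graded meshes, with constants that depend on $p$; see the survey~\cite{BGGPV22}. The function-based estimator of Buffa and Garau~\cite{BG18} is reliable on arbitrary hierarchical meshes, again with a constant depending on $p$. Functional estimates~\cite{KT15} are guaranteed, but rely on a global minimization. The closest result to ours is due to Gantner and Vohral\'ik~\cite{GV24}. They solve a lowest order problem on the support of each function of a spline partition of unity, and then equilibrate on small vertex patches. Their estimator is guaranteed and locally efficient, robustly in $p$ when the smoothness is fixed. As they point out, their efficiency constant depends on the smoothness and on the number of overlapping patches, although their experiments show no such dependence. Thus the theory gives no degree-robust bound for $C^{p-1}$ splines, which are the standard choice in isogeometric analysis. To our knowledge this gap has remained open.

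The purpose of this article is to close it. For the error $e$ of the Galerkin solution we construct indicators $\eta_K$, from local problems only, such that
\[
\|\AAA^{1/2}\nabla e\|_{\Omega}\le\Big(\sum_K\eta_K^2\Big)^{\frac12}\le C\big(\|\AAA^{1/2}\nabla e\|_{\Omega}+\osc\big),
\]
where $\AAA$ is the diffusion coefficient and $\osc$ is the data oscillation. The second inequality also holds locally (Theorems~\ref{T:reliability} and~\ref{T:efficiency}). The constant does not depend on the degree, the knot multiplicities or the hierarchy of subdomains. Locality is the essential point here, since the global inequalities alone could also be obtained by solving an additional lowest order problem on the whole domain.

Our starting point is the main idea of~\cite{BG18}, which extends that of~\cite{VV09} to splines. If each B-spline $\beta$ is used as the weight of its own local norm, then a concavity property of $\beta$ gives a Poincar\'e inequality, and the local norms add up exactly because of the partition of unity. In~\cite{BG18} this gives an \emph{upper} bound for the error. To obtain a \emph{lower} bound in the same way one must also control the gradient of the weight, that is, prove
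\begin{equation}\label{E:intro}
\int\frac{|\nabla(\beta\,(v-c_\beta))|^2}{\beta}\le C_*^2\int|\nabla v|^2\beta,\qquad c_\beta:=\frac{\int v\beta}{\int\beta}.
\end{equation}
We show that~\eqref{E:intro} holds for all degrees larger than one with the same constant. The B-splines of an open knot vector become strongly anisotropic near the boundary as the degree grows, so we work instead with a partition of unity on the reflected mesh.

Several other ingredients are borrowed. Local problems weighted with hat functions go back to~\cite{CF00,MNS03}, and two-sided localizations of dual norms for finite elements are studied in~\cite{BMV20}. The combination of a lowest order stage with a high order stage comes from~\cite{ESV17,GV24}, and our second stage is the standard equilibration analysed in~\cite{BPS09,EV20}. Reflections were used to derive degree-robust spline approximation estimates in~\cite{TT16}.

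The remaining sections are arranged in the following way. Section~\ref{S:setting} states the problem, and Section~\ref{S:discretization} describes the spline spaces and the partition of unity. Inequality~\eqref{E:intro} is proved in Section~\ref{S:Hardy} and applied to the localization of residuals in Section~\ref{S:localization}. In Section~\ref{S:estimator} we define the estimator and prove the upper bound, and in Section~\ref{S:efficiency} we prove its efficiency.

\section{Problem setting}\label{S:setting}

Let $\Omega=(0,1)^d$ with $d\ge2$, and let $\|\cdot\|_D$ denote the $L^2$ norm over a set $D$. We are given $f\in L^2(\Omega)$ and a symmetric matrix $\AAA\in L^\infty(\Omega;\RR^{d\times d})$ whose eigenvalues lie in $[\gamma_1,\gamma_2]$, with $\gamma_1>0$. We look for $u\in H^1_0(\Omega)$ such that
\begin{equation}\label{E:weak form}
\int_\Omega\AAA\nabla u\cdot\nabla v=\int_\Omega fv,\qquad\forall\,v\in H^1_0(\Omega).
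\end{equation}
This includes the setting of~\cite{GV24}. Indeed, the Poisson problem on $\Phi(\Omega)$, for a bi-Lipschitz map $\Phi$, pulls back to~\eqref{E:weak form} with $\AAA=|\det D\Phi|\,D\Phi^{-1}D\Phi^{-T}$, and the energy norm is preserved.

\section{Hierarchical spline spaces and a partition of unity}\label{S:discretization}

In this section we fix the discrete problem. Then we extend the mesh to $\RR^d$ by reflections and build the partition of unity used in the rest of the article.

\paragraph{Tensor product levels}
Let $\QQ_0,\dots,\QQ_{L-1}$ be nested Cartesian meshes of $\overline\Omega$ with closed cells. Let $\VV_0\subset\dots\subset\VV_{L-1}$ be tensor product spline spaces of degree $p\ge2$ on these meshes, with interior knot multiplicities between $1$ and $p$. We denote by $\hmin_\ell$ and $\hmax_\ell$ the lengths of the shortest and the longest edge in $\QQ_\ell$, and set
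\begin{equation}\label{E:kappa}
\kappa:=\max_{\ell}\ \hmax_\ell/\hmin_\ell .
\end{equation}
If the levels are obtained by dyadic refinement, $\kappa$ is determined by $\QQ_0$.

We also fix an integer $r$, with $2\le r\le p$, such that each $\VV_\ell$ contains the tensor product splines of degree $r$ with simple knots on $\QQ_\ell$. The choice $r=p$ is always possible. If all interior knots have multiplicity at least $\mu$, one may take $r=\max\{2,p+1-\mu\}$, which gives smaller supports.

\paragraph{The discrete problem}
Let $\overline\Omega=\Omega_0\supset\Omega_1\supset\dots\supset\Omega_L=\emptyset$, where $\Omega_\ell$ is a union of cells of $\QQ_{\ell-1}$ for $\ell\ge1$. No other condition is imposed on these sets. The hierarchical mesh and the hierarchical space are
\[
\QQ:=\bigcup_{\ell=0}^{L-1}\{Q\in\QQ_\ell\mid Q\subset\Omega_\ell,\ Q\not\subset\Omega_{\ell+1}\},\qquad
\VV(\QQ):=\sum_{\ell=0}^{L-1}\{s\in\VV_\ell\mid\supp s\subset\Omega_\ell\}.
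\]
By the local linear independence of B-splines, $\VV(\QQ)$ is the span of the hierarchical basis of~\cite{Kraft,VGJS11}, and hence of the truncated basis of~\cite{GJS12}. We set $\mathbb V:=\VV(\QQ)\cap H^1_0(\Omega)$ and let $U\in\mathbb V$ satisfy
\begin{equation}\label{E:discrete problem}
\int_\Omega\AAA\nabla U\cdot\nabla V=\int_\Omega fV,\qquad\forall\,V\in\mathbb V.
\end{equation}

\paragraph{Reflections}
Let $\GG$ be the group generated by the reflections in the hyperplanes $\{x_i=k\}$, for $i=1,\dots,d$ and $k\in\mathbb Z$, and let $\varepsilon(g):=\det Dg=\pm1$. The cubes $g(\Omega)$, $g\in\GG$, are distinct and tile $\RR^d$. We write $\widetilde\Omega_\ell:=\bigcup_{g}g(\Omega_\ell)$. The \emph{odd extensions} of a function $v$ and of a vector field $\bm\xi$ on $\Omega$ are given by
\[
\tilde v(gx):=\varepsilon(g)v(x),\qquad \tilde{\bm\xi}(gx):=\varepsilon(g)\,Dg\,\bm\xi(x),\qquad x\in\Omega,\ g\in\GG.
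\]
If $v\in H^1_0(\Omega)$, then $\tilde v\in H^1_{\rm loc}(\RR^d)$ and $\nabla\tilde v$ is the odd extension of $\nabla v$.

In the other direction, the \emph{fold} of a compactly supported $y\in H^1(\RR^d)$ is
\[
y^\flat:=\Big(\sum_{g\in\GG}\varepsilon(g)\,y\circ g\Big)\Big|_{\Omega}.
\]
The sum is locally finite and odd with respect to every face of $\Omega$, so that $y^\flat\in H^1_0(\Omega)$. A change of variables on each cube shows that
\begin{equation}\label{E:fold}
\int_\Omega v\,y^\flat=\int_{\RR^d}\tilde v\,y,\qquad
\int_\Omega\bm\xi\cdot\nabla y^\flat=\int_{\RR^d}\tilde{\bm\xi}\cdot\nabla y,\qquad
(y\circ g)^\flat=\varepsilon(g)\,y^\flat.
\end{equation}

\paragraph{The partition of unity}
The images of $\QQ_\ell$ under $\GG$ form a Cartesian mesh of $\RR^d$. Let $\BB_\ell$ be the set of tensor product B-splines of degree $r$ with simple knots on that mesh, and write $\omega_\beta:=\supp\beta$. The next construction is the parent--children refinement used in~\cite{BG18}, applied to these functions.

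\begin{lemma}\label{L:partition}
There are a set $\PP\subset\bigcup_\ell\{\beta\in\BB_\ell\mid\omega_\beta\subset\widetilde\Omega_\ell\}$ and numbers $a_\beta>0$ such that:
\begin{enumerate}[\rm(i)]
\item $\sum_{\beta\in\PP}a_\beta\beta=1$ on $\RR^d$;
\item $\beta\circ g\in\PP$ and $a_{\beta\circ g}=a_\beta$, for all $\beta\in\PP$ and $g\in\GG$;
\item $\beta^\flat\in\mathbb V$, for all $\beta\in\PP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from $\sum_{\beta\in\BB_0}\beta=1$. For $\ell=0,\dots,L-2$ in turn, replace each term of level $\ell$ whose support lies in $\widetilde\Omega_{\ell+1}$ by its expansion in $\BB_{\ell+1}$, and collect terms. These expansions have nonnegative coefficients and involve only B-splines supported inside the support of the function being replaced. Let $\PP$ consist of the functions with a positive coefficient at the end. Then (i) holds, and so does (ii), because every step commutes with $\GG$.

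If $\beta\in\PP$ is of level $\ell$, each $(\beta\circ g)|_\Omega$ is a spline of degree $r$ with simple knots on $\QQ_\ell$ that vanishes outside $\Omega_\ell$. Hence it belongs to $\VV(\QQ)$. Since $\beta^\flat\in H^1_0(\Omega)$, we get (iii).
\end{proof}

The set $\PP$ consists of finitely many orbits under $\GG$. Let $\PP_0$ contain one function from each orbit, and put
\[
b_\beta:=a_\beta/\#\{g\in\GG\mid\beta\circ g=\beta\}.
\]
Suppose that nonnegative functions $F_\beta$, $\beta\in\PP$, satisfy $F_{\beta\circ g}=F_\beta\circ g$. Then $\sum_{\beta\in\PP}a_\beta F_\beta=\sum_{\beta\in\PP_0}b_\beta\sum_{g}F_\beta\circ g$, and therefore
\begin{equation}\label{E:unfolding}
\int_\Omega\sum_{\beta\in\PP}a_\beta F_\beta=\sum_{\beta\in\PP_0}b_\beta\int_{\RR^d}F_\beta .
\end{equation}

\section{Weighted Hardy--Poincar\'e type inequalities}\label{S:Hardy}

For a B-spline $\beta$ we use the weighted norms
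\[
\|v\|_\beta:=\Big(\int_{\omega_\beta}|v|^2\beta\Big)^{\frac12},\qquad
\|v\|_{1/\beta}:=\Big(\int_{\omega_\beta}|v|^2\beta^{-1}\Big)^{\frac12},
\]
and the weighted mean $c_\beta(v):=\int v\beta/\int\beta$. This section is devoted to the following result.

\begin{theorem}[Weighted Hardy--Poincar\'e inequality]\label{T:HP}
Let $\beta$ be a tensor product B-spline of degree $r\ge2$ on $\RR^d$ with simple knots. Assume that all its knot intervals have lengths in $[\hmin,\hmax]$, where $\hmax\le\kappa\hmin$. Then
\[
\big\|\nabla\big(\beta\,(v-c_\beta(v))\big)\big\|_{1/\beta}\le C_*\|\nabla v\|_\beta,\qquad\forall\,v\in H^1(\omega_\beta),
\]
where
\begin{equation}\label{E:Cstar}
C_*:=5+12\kappa+20\kappa\sqrt d .
\end{equation}
\end{theorem}

We obtain it from a Poincar\'e inequality with a constant of size $\sqrt r\,\hmax$ and a Hardy inequality whose lower order term has a constant of size $1/(\sqrt r\,\hmin)$. The powers of $r$ then cancel.

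\subsection{B-splines as probability densities}

We need two classical facts from~\cite{CS66}. The second follows from the first by the Brunn--Minkowski inequality, and is the basis of the analysis in~\cite{BG18}.

\begin{lemma}\label{L:CS}
Let $\beta$ be a univariate B-spline of degree $r$ with knots $t_0<\dots<t_{r+1}$.
\begin{enumerate}[\rm(i)]
\item If $(\lambda_0,\dots,\lambda_{r+1})$ is uniformly distributed on the simplex $\{\lambda_j\ge0,\ \sum_j\lambda_j=1\}$, then $X:=\sum_j\lambda_jt_j$ has density $\beta/\int\beta$.
\item The function $\beta^{1/r}$ is concave on $[t_0,t_{r+1}]$. In particular, $\beta$ is log-concave.
\end{enumerate}
\end{lemma}

\subsection{A weighted Poincar\'e inequality}

The Poincar\'e inequality in~\cite{BG18} involves the diameter of $\omega_\beta$, which is of size $r\hmax$. We replace the diameter by the standard deviation. To this end we use a theorem of Bobkov~\cite[Corollary~4.3]{Bob99}: if a real random variable $X$ has a log-concave density, then
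\begin{equation}\label{E:Bobkov}
\Var w(X)\le12\Var(X)\,\Ex[w'(X)^2]
\end{equation}
for all smooth functions $w$.

\begin{proposition}\label{P:Poincare}
Under the assumptions of Theorem~\ref{T:HP},
\[
\|v-c_\beta(v)\|_\beta\le\sqrt{r+1}\;\hmax\,\|\nabla v\|_\beta,\qquad\forall\,v\in H^1(\omega_\beta).
\]
\end{proposition}

\begin{proof}
By density we may assume that $v$ is smooth. Let first $d=1$ and $n:=r+2$. The covariance of $\lambda_i$ and $\lambda_j$ is $(n\delta_{ij}-1)/(n^2(n+1))$, and $\sum_{i<j}(j-i)^2=n^2(n^2-1)/12$. Hence
\[
\Var X=\frac{\sum_{i<j}(t_j-t_i)^2}{n^2(n+1)}\le\frac{(r+1)\hmax^2}{12},
\]
and the claim follows from Lemma~\ref{L:CS} and~\eqref{E:Bobkov}. For $d>1$, the variance with respect to a product measure is at most the sum of the expected variances in each variable. It suffices to apply the univariate result to each of these.
\end{proof}

\subsection{A weighted Hardy inequality}

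\begin{proposition}\label{P:Hardy}
Let $\beta$ be as in Theorem~\ref{T:HP}, with $d=1$. Then, for all $w\in C^1(\omega_\beta)$,
\begin{equation}\label{E:Hardy}
\Big\|w\,\frac{\beta'}{\beta}\Big\|_\beta\le(4+12\kappa)\|w'\|_\beta+\frac{20}{\sqrt{r+1}\;\hmin}\|w\|_\beta .
\end{equation}
\end{proposition}

Low and high degrees are treated in separate lemmas. The first one uses concavity.

\begin{lemma}\label{L:low}
Inequality~\eqref{E:Hardy} holds for $2\le r\le6$.
\end{lemma}

\begin{proof}
For an interval $J$, let $\|\cdot\|_{\beta,J}$ be the weighted norm restricted to $J$. We claim that
\begin{equation}\label{E:low}
\Big\|w\,\frac{\beta'}{\beta}\Big\|_{\beta,J}\le\frac{2r}{r-1}\|w'\|_{\beta,J}+\frac{r^2}{(r-1)\hmin}\|w\|_{\beta,J}
\end{equation}
when $J$ is one of $[t_0,t_1]$, $[t_1,t_r]$ and $[t_r,t_{r+1}]$.

Since $\beta^{1/r}$ is concave and nonnegative, $-r/(t_{r+1}-x)\le\beta'(x)/\beta(x)\le r/(x-t_0)$. Thus $|\beta'/\beta|\le r/\hmin$ on $[t_1,t_r]$, which gives~\eqref{E:low} there.

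On $J=[t_0,t_1]$ put $y:=x-t_0$ and $\delta:=t_1-t_0$. There $\beta$ is a multiple of $y^r$, so $\beta'/\beta=r/y$. As $r\ge2$, the function $w^2(y^{-1}-\delta^{-1})\beta$ vanishes at both ends of $J$. Integrating its derivative we find
\[
(r-1)\int_J\frac{w^2}{y^2}\beta=\frac r\delta\int_J\frac{w^2}{y}\beta-2\int_Jww'\Big(\frac1y-\frac1\delta\Big)\beta .
\]
By the Cauchy--Schwarz inequality, $(r-1)\|w/y\|_{\beta,J}\le(r/\hmin)\|w\|_{\beta,J}+2\|w'\|_{\beta,J}$, and~\eqref{E:low} follows. The last interval is symmetric.

By the triangle inequality in $\RR^3$,~\eqref{E:low} also holds for $J=\omega_\beta$. Finally, for $2\le r\le6$ we have $2r/(r-1)\le4$ and $r^2\sqrt{r+1}/(r-1)\le36\sqrt7/5<20$.
\end{proof}

For high degrees the pointwise bound on $\beta'/\beta$ is too crude. We write this function as a conditional expectation on the simplex, a device familiar from the study of Fisher information~\cite{Stam}, and integrate by parts there.

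\begin{lemma}\label{L:high}
Inequality~\eqref{E:Hardy} holds for $r\ge7$.
\end{lemma}

\begin{proof}
We may assume that $\int\beta=1$. With $X$ as in Lemma~\ref{L:CS}, we abbreviate $w(X)$ and $w'(X)$ by $w$ and $w'$, and write $\|F\|:=(\Ex F^2)^{1/2}$. Thus $\|w\|=\|w\|_\beta$ and $\|w'\|=\|w'\|_\beta$. Let $n:=r+2$ and $m:=\lfloor n/3\rfloor\ge3$.

\emph{Step 1: the logarithmic derivative.} Split the indices $0,\dots,n-1$ into the set $I_-$ of the first $m+1$, the set $I_+$ of the last $m+1$, and the set $I_0$ of the remaining $n-2m-2\ge1$. For $\nu\in\{-,0,+\}$ put
\[
\Lambda_\nu:=\sum_{j\in I_\nu}\lambda_j,\qquad Y_\nu:=\frac1{\Lambda_\nu}\sum_{j\in I_\nu}\lambda_jt_j,\qquad\text{so that}\qquad X=\sum_\nu\Lambda_\nu Y_\nu .
\]
By the aggregation property of the Dirichlet distribution, $(\Lambda_-,\Lambda_+)$ is independent of $(Y_-,Y_0,Y_+)$, and its density is proportional to
\[
\Lambda_-^m\,\Lambda_+^m\,(1-\Lambda_--\Lambda_+)^{n-2m-3}.
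\]
Moreover,
\begin{equation}\label{E:gap}
D:=Y_+-Y_-\ge t_{n-1-m}-t_m\ge(n-1-2m)\hmin\ge\tfrac14(r+1)\hmin,
\end{equation}
where the last step uses $3(n-1)\ge9m-3\ge8m$.

Consider the derivative $\partial:=D^{-1}(\partial_{\Lambda_+}-\partial_{\Lambda_-})$, which keeps $\Lambda_0$ and all $Y_\nu$ fixed. We have $\partial X=1$, and $\partial$ applied to the logarithm of the density gives
\[
S:=\frac mD\Big(\frac1{\Lambda_+}-\frac1{\Lambda_-}\Big).
\]
Since $m\ge3$, the variables $1/\Lambda_\pm$ are square integrable. Integration by parts along the segments on which $\Lambda_-+\Lambda_+$ is constant yields
\begin{equation}\label{E:parts}
\Ex[\partial F]=-\Ex[FS]
\end{equation}
for $F=\phi(X)$ and for $F=\phi(X)S$, with $\phi\in C^1$. There are no boundary terms, because $F$ times the density vanishes at $\Lambda_\pm=0$. The first choice gives $\Ex[\phi(X)S]=-\int\phi'\beta=\int\phi\beta'$ for all $\phi$, that is, $(\beta'/\beta)(X)=\Ex[S\mid X]$. By Jensen's inequality,
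\begin{equation}\label{E:Jensen}
\|w\beta'/\beta\|_\beta\le\|wS\| .
\end{equation}

\emph{Step 2: a bound for $w/\Lambda_\pm$.} Let $(\Lambda,Y)$ be $(\Lambda_+,Y_+)$ or $(\Lambda_-,Y_-)$. The density of $\Lambda$ is proportional to $\Lambda^m(1-\Lambda)^{n-m-2}$. We can write $X=\Lambda Y+(1-\Lambda)Z$, where $(Y,Z)$ is independent of $\Lambda$ and $|Y-Z|\le(r+1)\hmax$. For fixed $(Y,Z)$, the derivative of $w^2\Lambda^{m-1}(1-\Lambda)^{n-m-1}$ with respect to $\Lambda$ has integral zero over $(0,1)$. Hence
\[
(m-1)\,\Ex\Big[\frac{w^2}{\Lambda^2}\Big]=r\,\Ex\Big[\frac{w^2}{\Lambda}\Big]-2\,\Ex\Big[ww'(Y-Z)\frac{1-\Lambda}{\Lambda}\Big],
\]
and the Cauchy--Schwarz inequality gives
\begin{equation}\label{E:Lambda}
\|w/\Lambda_\pm\|\le\frac{r+1}{m-1}\,W,\qquad W:=\|w\|+2\hmax\|w'\| .
\end{equation}

\emph{Step 3: conclusion.} A direct computation shows that
\[
-\partial S=\frac m{D^2}\Big(\frac1{\Lambda_+^2}+\frac1{\Lambda_-^2}\Big)=\frac{S^2}m+\frac{2m}{D^2\Lambda_+\Lambda_-}.
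\]
We take $F=w^2S$ in~\eqref{E:parts} and use~\eqref{E:gap} and~\eqref{E:Lambda} to obtain
\[
\frac{m-1}m\|wS\|^2=-2\,\Ex[ww'S]+2m\,\Ex\Big[\frac{w^2}{D^2\Lambda_+\Lambda_-}\Big]
\le2\|w'\|\,\|wS\|+2m\Big(\frac{4W}{(m-1)\hmin}\Big)^2 .
\]
For nonnegative numbers, $s^2\le\alpha s+\vartheta^2$ implies $s\le\alpha+\vartheta$. Since $m/(m-1)\le3/2$, we conclude that
\[
\|wS\|\le3\|w'\|+6\sqrt{\frac2{m-1}}\Big(\frac{\|w\|}{\hmin}+2\kappa\|w'\|\Big).
\]
Now $m-1\ge2$ and $r+1\le3m+1\le5(m-1)$. Therefore
\[
\|wS\|\le(3+12\kappa)\|w'\|+\frac{6\sqrt{10}}{\sqrt{r+1}\;\hmin}\|w\|,
\]
and~\eqref{E:Hardy} follows from~\eqref{E:Jensen}, because $6\sqrt{10}<20$.
\end{proof}

Lemmas~\ref{L:low} and~\ref{L:high} prove Proposition~\ref{P:Hardy}. It remains to combine it with the Poincar\'e inequality.

\begin{proof}[Proof of Theorem~\ref{T:HP}]
For $r\ge2$ the function $|\nabla\beta|^2/\beta$ is bounded, so by density we may assume that $v$ is smooth. Let $w:=v-c_\beta(v)$. The quotient $\partial_i\beta/\beta$ depends only on $x_i$. We apply~\eqref{E:Hardy} in that variable, integrate over the others, and sum over $i$. Minkowski's inequality gives
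\[
\Big\|w\,\frac{\nabla\beta}\beta\Big\|_\beta\le(4+12\kappa)\|\nabla v\|_\beta+\frac{20\sqrt d}{\sqrt{r+1}\;\hmin}\|w\|_\beta
\le\big(4+12\kappa+20\kappa\sqrt d\big)\|\nabla v\|_\beta,
\]
where the second step is Proposition~\ref{P:Poincare}. The result follows because $\|\nabla(\beta w)\|_{1/\beta}\le\|\nabla v\|_\beta+\|w\nabla\beta/\beta\|_\beta$.
\end{proof}

\section{A two-sided localization of the residual}\label{S:localization}

Every $\beta\in\PP$ satisfies the assumptions of Theorem~\ref{T:HP} with $\kappa$ from~\eqref{E:kappa}. We now use this to localize an arbitrary functional $\Res\in H^{-1}(\Omega)$ that vanishes on $\mathbb V$. The results of this section hold in any dimension and do not depend on the equation being solved.

For $v\in H^1(\omega_\beta)$, the product $\beta v$, extended by zero, belongs to $H^1(\RR^d)$. We define the global and the local dual norms
\begin{align*}
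\|\Res\|_*&:=\sup\{\langle\Res,v\rangle\mid v\in H^1_0(\Omega),\ \|\nabla v\|_\Omega\le1\},\\
\|\Res\|_{*,\beta}&:=\sup\{\langle\Res,(\beta v)^\flat\rangle\mid v\in H^1(\omega_\beta),\ \|\nabla v\|_\beta\le1\}.
\end{align*}

\begin{theorem}[Localization]\label{T:localization}
Let $\Res\in H^{-1}(\Omega)$ vanish on $\mathbb V$, and let $C_*$ be given by~\eqref{E:Cstar}. If $\bm\xi\in L^2(\Omega)^d$ satisfies $\langle\Res,v\rangle=\int_\Omega\bm\xi\cdot\nabla v$ for all $v\in H^1_0(\Omega)$, then
\begin{equation}\label{E:local lower}
\|\Res\|_{*,\beta}\le C_*\|\tilde{\bm\xi}\|_\beta,\qquad\forall\,\beta\in\PP .
\end{equation}
Moreover,
\begin{equation}\label{E:two sided}
\|\Res\|_*\le\Big(\sum_{\beta\in\PP_0}b_\beta\|\Res\|_{*,\beta}^2\Big)^{\frac12}\le C_*\|\Res\|_* .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{L:partition}(iii) we have $\langle\Res,\beta^\flat\rangle=0$. Hence, for $v\in H^1(\omega_\beta)$, identity~\eqref{E:fold} and Theorem~\ref{T:HP} give
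\[
\langle\Res,(\beta v)^\flat\rangle=\int_{\omega_\beta}\tilde{\bm\xi}\cdot\nabla\big(\beta(v-c_\beta(v))\big)\le C_*\|\tilde{\bm\xi}\|_\beta\|\nabla v\|_\beta,
\]
which is~\eqref{E:local lower}.

The function $|\tilde{\bm\xi}|$ is invariant under $\GG$. Thus~\eqref{E:unfolding}, with $F_\beta=\beta|\tilde{\bm\xi}|^2$, shows that for every $\bm\xi\in L^2(\Omega)^d$
\begin{equation}\label{E:exact sum}
\sum_{\beta\in\PP_0}b_\beta\|\tilde{\bm\xi}\|_\beta^2=\|\bm\xi\|_\Omega^2 .
\end{equation}
Choosing for $\bm\xi$ the gradient of the Riesz representative of $\Res$, so that $\|\bm\xi\|_\Omega=\|\Res\|_*$, we obtain the second inequality in~\eqref{E:two sided}.

For the first one, let $v\in H^1_0(\Omega)$. Since $(\beta\tilde v)^\flat=v\sum_g\beta\circ g$ on $\Omega$, we have $v=\sum_{\beta\in\PP_0}b_\beta(\beta\tilde v)^\flat$. Therefore
\[
\langle\Res,v\rangle\le\sum_{\beta\in\PP_0}b_\beta\|\Res\|_{*,\beta}\|\nabla\tilde v\|_\beta
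\le\Big(\sum_{\beta\in\PP_0}b_\beta\|\Res\|_{*,\beta}^2\Big)^{\frac12}\|\nabla v\|_\Omega,
\]
where we used~\eqref{E:exact sum} with $\bm\xi=\nabla v$.
\end{proof}

With unweighted local norms, the sum in~\eqref{E:exact sum} would count each point once for every support that contains it. The weights are what removes this factor.

\section{A guaranteed upper bound for the error}\label{S:estimator}

The local norms in Theorem~\ref{T:localization} are defined by infinite-dimensional problems. In this section we replace them by a finite computation in two stages. From now on $d\in\{2,3\}$, $e:=u-U$, and $\Res$ is the residual
\begin{equation}\label{E:residual}
\langle\Res,v\rangle:=\int_\Omega fv-\AAA\nabla U\cdot\nabla v=\int_\Omega\bm\xi\cdot\nabla v,\qquad\bm\xi:=\AAA\nabla e .
\end{equation}
It vanishes on $\mathbb V$ by~\eqref{E:discrete problem}. As usual, we assume that integrals of the data against polynomials are evaluated exactly.

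Let $\TT$ be a conforming simplicial mesh of $\overline\Omega$ such that each simplex lies in a cell of $\QQ$. This mesh is auxiliary and does not affect $U$. For dyadic levels, it can be obtained by newest vertex bisection from the Kuhn triangulation of $\QQ_0$, because the simplices of generation $d\ell$ lie in cells of level $\ell$. Its shape regularity then depends only on $d$ and $\kappa$, whatever the grading of $\QQ$, and $\#\TT$ is bounded by a multiple of $\#\QQ$ by the closure estimate in~\cite{Ste08}.

The images of $\TT$ under $\GG$ form a conforming mesh $\widetilde\TT$ of $\RR^d$. For a vertex $z$ of $\widetilde\TT$, we denote by $\varphi_z$ its hat function and by $\omega_z$ the support of $\varphi_z$. If $\beta\in\PP$ is of level $\ell$, then $\omega_\beta\subset\widetilde\Omega_\ell$. Hence $\omega_\beta$ is a union of simplices of $\widetilde\TT$, and $\beta$ is a polynomial on each of them.

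\subsection{Weighted lowest order problems}

\begin{definition}[First stage]\label{D:first}
For $\beta\in\PP$, let $\mathbb V_\beta$ be the space of continuous functions on $\omega_\beta$ that are affine on each simplex. Let $\rho_\beta\in\mathbb V_\beta$ solve
\begin{equation}\label{E:first stage}
\int_{\omega_\beta}\beta\,\nabla\rho_\beta\cdot\nabla v=\langle\Res,(\beta v)^\flat\rangle,\qquad\forall\,v\in\mathbb V_\beta,
\end{equation}
and set $\bm\tau:=\sum_{\beta\in\PP}a_\beta\,\beta\,\nabla\rho_\beta$.
\end{definition}

Since $\langle\Res,\beta^\flat\rangle=0$, problem~\eqref{E:first stage} has a solution, which is unique up to a constant. By uniqueness and~\eqref{E:fold},
\begin{equation}\label{E:symmetry}
\nabla\rho_{\beta\circ g}=\varepsilon(g)\nabla(\rho_\beta\circ g),\qquad g\in\GG.
\end{equation}
So only the problems with $\beta\in\PP_0$ have to be solved, and $\bm\tau$ is the odd extension of $\bm\tau|_\Omega$. Taking $v=\varphi_z|_{\omega_\beta}$ in~\eqref{E:first stage} and summing with the weights $a_\beta$, we also get
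\begin{equation}\label{E:orthogonality}
\int_{\omega_z}\bm\tau\cdot\nabla\varphi_z=\langle\Res,\varphi_z^\flat\rangle\qquad\text{for every vertex $z$ of $\widetilde\TT$}.
\end{equation}

\subsection{Equilibration on vertex patches}

Fix any integer $q\ge2$. Let $f_\TT$ and $\bm F_\TT$ be the $L^2$ projections of $f$ and $\AAA\nabla U$ onto piecewise polynomials of total degree $q-1$ on $\TT$. Let $\bm\tau_\TT$ be the piecewise constant $L^2$ projection of $\bm\tau$, and put
\[
\bm\chi:=\bm F_\TT+\bm\tau_\TT .
\]
From here on, functions and fields on $\Omega$ are identified with their odd extensions. For a vertex $z$ define
\[
\vartheta_z:=f_\TT\varphi_z-\bm\chi\cdot\nabla\varphi_z .
\]
This is a piecewise polynomial of degree $q$. Since $\varphi_z$ is piecewise affine,~\eqref{E:fold} and~\eqref{E:orthogonality} give
\begin{equation}\label{E:compatibility}
\int_{\omega_z}\vartheta_z=\int_{\omega_z}f\varphi_z-(\AAA\nabla U+\bm\tau)\cdot\nabla\varphi_z=0 .
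\end{equation}
Let $\bm W_z$ be the space of fields in $H(\Div,\omega_z)$ that have zero normal trace on $\partial\omega_z$ and belong to the Raviart--Thomas space $RT_q=P_q^d+xP_q$ on each simplex. Its divergence maps onto the piecewise polynomials of degree $q$ with zero mean, so the next definition is meaningful by~\eqref{E:compatibility}.

\begin{definition}[Second stage]\label{D:second}
For each vertex $z$ of $\TT$, let $\bm\sigma_z$ minimize $\|\bm v+\varphi_z\bm\chi\|_{\omega_z}$ among all $\bm v\in\bm W_z$ with $\Div\bm v=\vartheta_z$. Extend it by zero, and set $\bm\sigma:=\sum_z\bm\sigma_z|_\Omega$. For $K\in\TT$ with diameter $h_K$, the \emph{local error indicator} is
\[
\eta_K:=\|\AAA^{-1/2}(\bm\sigma+\AAA\nabla U)\|_K+\frac{h_K}{\pi\sqrt{\gamma_1}}\|f-f_\TT\|_K .
\]
For $\MM\subset\TT$ we write $\eta(\MM)^2:=\sum_{K\in\MM}\eta_K^2$.
\end{definition}

Within each stage the problems are independent of one another. The first-stage contributions are added before equilibrating, so there is just one high order problem per vertex.

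The upper bound follows from the usual argument of Prager and Synge~\cite{PS47}. The hat functions sum to one, and thus $\bm\sigma\in H(\Div,\Omega)$ and $\Div\bm\sigma=f_\TT$. Consequently
\[
\|\AAA^{1/2}\nabla e\|_\Omega^2=\langle\Res,e\rangle=\int_\Omega(f-f_\TT)\,e-(\bm\sigma+\AAA\nabla U)\cdot\nabla e .
\]
The function $f-f_\TT$ has zero mean on each simplex $K$, where the Poincar\'e inequality holds with constant $h_K/\pi$. So the right-hand side is at most $\sum_K\eta_K\|\AAA^{1/2}\nabla e\|_K$, and we arrive at the following result.

\begin{theorem}[Guaranteed upper bound]\label{T:reliability}
The solutions of~\eqref{E:weak form} and~\eqref{E:discrete problem} satisfy
\[
\|\AAA^{1/2}\nabla(u-U)\|_\Omega\le\eta(\TT).
\]
\end{theorem}

\section{Robust efficiency of the estimator}\label{S:efficiency}

For $\MM\subset\TT$, let $\MM^+$ be the set of simplices of $\TT$ that share a vertex with some simplex of $\MM$, and let $D_\MM$ be their union. Let $\PP_\MM$ be the set of $\beta\in\PP$ whose support overlaps $g(D_\MM)$ in a set of positive measure for some $g\in\GG$, and define
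\[
\Psi_\MM:=\sum_{\beta\in\PP_\MM}a_\beta\beta .
\]
This is a cut-off function: $0\le\Psi_\MM\le1$, it equals one on $D_\MM$, and it vanishes outside the supports that overlap $D_\MM$ or its mirror images. The oscillation is defined by
\[
\osc(\MM)^2:=\sum_{K\in\MM}\Big(h_K^2\|f-f_\TT\|_K^2+\|\AAA\nabla U-\bm F_\TT\|_K^2\Big).
\]
Its second term vanishes if $\AAA$ is constant on each simplex and $q\ge dp$. Our main result is the following.

\begin{theorem}[Local efficiency]\label{T:efficiency}
Let $d\in\{2,3\}$, $p\ge2$, and let $C_*$ be given by~\eqref{E:Cstar}. There is a constant $C_\TT$, depending only on the shape regularity of $\TT$, such that for every $\MM\subset\TT$
\[
\eta(\MM)\le C_\TT\left(C_*\sqrt{\frac{\gamma_2}{\gamma_1}}\Big(\int_\Omega\Psi_\MM\,\AAA\nabla e\cdot\nabla e\Big)^{\frac12}+\frac1{\sqrt{\gamma_1}}\osc(\MM^+)\right).
\]
\end{theorem}

The proof uses one estimate for each stage. The first is where the weights matter.

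\begin{lemma}\label{L:tau}
For every $\MM\subset\TT$ we have $\displaystyle\|\bm\tau\|_{D_\MM}^2\le C_*^2\int_\Omega\Psi_\MM|\bm\xi|^2$.
\end{lemma}

\begin{proof}
Testing~\eqref{E:first stage} with $\rho_\beta$ and using~\eqref{E:local lower}, we get $\|\nabla\rho_\beta\|_\beta\le\|\Res\|_{*,\beta}\le C_*\|\bm\xi\|_\beta$. On $D_\MM$, the field $\bm\tau$ is a convex combination of the fields $\nabla\rho_\beta$, $\beta\in\PP_\MM$, with weights $a_\beta\beta$. By Jensen's inequality,
\[
\|\bm\tau\|_{D_\MM}^2\le\int_\Omega\sum_{\beta\in\PP_\MM}a_\beta\,\beta|\nabla\rho_\beta|^2 .
\]
The set $\PP_\MM$ is invariant under $\GG$, and~\eqref{E:symmetry} holds. We may therefore apply~\eqref{E:unfolding} twice, with $F_\beta=0$ for $\beta\notin\PP_\MM$, to obtain
\[
\|\bm\tau\|_{D_\MM}^2\le\sum_{\beta\in\PP_0\cap\PP_\MM}b_\beta\|\nabla\rho_\beta\|_\beta^2
\le C_*^2\sum_{\beta\in\PP_0\cap\PP_\MM}b_\beta\|\bm\xi\|_\beta^2=C_*^2\int_\Omega\Psi_\MM|\bm\xi|^2 .\qedhere
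\]
\end{proof}

For the second stage we quote the stability of polynomial liftings, proved in~\cite[Theorem~7]{BPS09} for $d=2$ and in~\cite[Corollary~3.3]{EV20} for $d=3$. Only interior patches are needed, because $\widetilde\TT$ has no boundary.

\begin{proposition}\label{P:lifting}
Let $\bm\zeta$ belong to $RT_q$ on each simplex of $\omega_z$, and let $\vartheta$ be a piecewise polynomial of degree $q$ with zero mean on $\omega_z$. Then
\[
\min_{\substack{\bm v\in\bm W_z\\ \Div\bm v=\vartheta}}\|\bm v+\bm\zeta\|_{\omega_z}\le C_{\rm st}\sup_{\substack{w\in H^1(\omega_z)\\ \|\nabla w\|_{\omega_z}=1}}\int_{\omega_z}\vartheta w-\bm\zeta\cdot\nabla w,
\]
where $C_{\rm st}$ depends only on the shape regularity of the patch, and not on $q$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:efficiency}]
We write $\lesssim$ for inequalities whose constant depends only on the shape regularity of $\TT$. For $K\in\TT$ let
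\[
E_K^2:=\|\bm\xi\|_K^2+\|\bm\tau\|_K^2+\osc(\{K\})^2 .
\]
Fix a vertex $z$ of $\TT$. We apply Proposition~\ref{P:lifting} with $\bm\zeta=\varphi_z\bm\chi$ and $\vartheta=\vartheta_z$. By~\eqref{E:compatibility}, the function $w$ in the supremum can be taken with zero mean. Then $y:=\varphi_zw$ belongs to $H^1_0(\omega_z)$, and $\|\nabla y\|_{\omega_z}\lesssim1$ by the Poincar\'e inequality on vertex patches~\cite{VV12}. Using~\eqref{E:fold} and~\eqref{E:residual}, we find
\begin{align*}
\int_{\omega_z}\vartheta_zw-\varphi_z\bm\chi\cdot\nabla w
&=\int_{\omega_z}f_\TT\,y-\bm\chi\cdot\nabla y\\
&=\int_{\omega_z}(\bm\xi-\bm\tau_\TT+\AAA\nabla U-\bm F_\TT)\cdot\nabla y+\int_{\omega_z}(f_\TT-f)\,y .
\end{align*}
On each simplex $K$ we have $\|\bm\tau_\TT\|_K\le\|\bm\tau\|_K$ and $|\int_K(f_\TT-f)y|\le h_K\|f-f_\TT\|_K\|\nabla y\|_K$. The patch $\omega_z$ consists of at most $2^d$ mirror images of $\omega_z\cap\overline\Omega$, and all these norms are invariant under reflection. Hence
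\begin{equation}\label{E:patch}
\|\bm\sigma_z+\varphi_z\bm\chi\|_{\omega_z}^2\lesssim\sum_{K\in\TT,\ z\in K}E_K^2 .
\end{equation}

On a simplex $K\in\TT$,
\[
\bm\sigma+\AAA\nabla U=\sum_{z\in K}(\bm\sigma_z+\varphi_z\bm\chi)-\bm\tau_\TT+(\AAA\nabla U-\bm F_\TT).
\]
We sum over $K\in\MM$ and use~\eqref{E:patch}. Each simplex has $d+1$ vertices, so
\[
\gamma_1\,\eta(\MM)^2\lesssim\sum_{K\in\MM^+}E_K^2=\|\bm\xi\|_{D_\MM}^2+\|\bm\tau\|_{D_\MM}^2+\osc(\MM^+)^2 .
\]
Since $\Psi_\MM=1$ on $D_\MM$, Lemma~\ref{L:tau} bounds the first two terms by $(1+C_*^2)\int_\Omega\Psi_\MM|\bm\xi|^2$. The proof is completed by noting that $C_*\ge1$ and $|\bm\xi|^2\le\gamma_2\,\AAA\nabla e\cdot\nabla e$.
\end{proof}

Taking $\MM=\{K\}$ gives an elementwise bound. Taking $\MM=\TT$, and recalling Theorem~\ref{T:reliability}, gives the equivalence announced in the introduction.

\begin{corollary}\label{C:main}
Let $d\in\{2,3\}$, let the levels be obtained by dyadic refinement, and let $\TT$ be generated by bisection as in Section~\ref{S:estimator}. There is a constant $C$, depending only on the ratio $\kappa$ of the initial mesh and on $\gamma_2/\gamma_1$, such that
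\[
\|\AAA^{1/2}\nabla(u-U)\|_\Omega\le\eta(\TT)\le C\Big(\|\AAA^{1/2}\nabla(u-U)\|_\Omega+\gamma_1^{-1/2}\osc(\TT)\Big)
\]
for every degree $p\ge2$, every choice of knot multiplicities and every hierarchy of subdomains.
\end{corollary}

\paragraph{On the scope of the results}
Our estimator differs from that of~\cite{GV24} in the weights, the reflections and the order of summation, and we do not claim that their original estimator is robust. As in~\cite{BG18,GV24}, we have treated a single patch. The restriction $p\ge2$ is needed for our argument, since $\int|\beta'|^2/\beta$ is infinite for a hat function. The constant~\eqref{E:Cstar} has not been optimized, and we have not carried out numerical experiments.

\end{document}
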